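\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\rmi}{{\rm i}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
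\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{Small-Mass Asymptotics of Massive Point Vortices:\\ Exponentially Long Stability and Nonexistence of the Slow Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long and how accurately a slow manifold describes $N$ point vortices of small mass $\eps$ in a disk-shaped Bose--Einstein condensate. Ohsawa, Richaud, and Goodman justified the massless (Kirchhoff) approximation near the kinematic subspace $\cK$ for times of order one, and derived the first terms of a formal slow manifold for $N=2$. Our first main result is that $\cK$ and its higher-order corrections are stable for times $e^{c/\eps}$, for any $N$ and any signs of the charges, as long as the vortices keep away from each other and from the wall. For two vortices this proviso holds automatically, and on regular tori the Kirchhoff approximation has error $O(\eps(1+t))$, which an explicit correction reduces to $O(\eps^{2}(1+t))$. The second main result is that, for every $N\ge2$, the slow manifold expansion diverges at almost every configuration, and no truncation is invariant to better than $e^{-C/\eps}$. The third is that two co-rotating vortices have no rotationally symmetric invariant slow manifold, even of class $C^{1}$, for all small $\eps$ except possibly a sequence tending to zero. Its proof shows that resonant normal form coefficients of arbitrarily high order are nonzero by reducing them modulo a prime.
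\end{abstract}

\section{Introduction}
A quantum vortex whose core traps other particles has inertia. In an immiscible two-component Bose--Einstein condensate (BEC), for example, the minority component fills the vortex cores of the majority component. Richaud et al.~\cite{RPMG,RPF} modeled this situation by adding a small mass $\eps$ to the Kirchhoff equations. The mass is a singular perturbation: it doubles the dimension of the phase space and adds a gyration of frequency about $2/\eps$ to the slow motion of each vortex.

Ohsawa, Richaud, and Goodman~\cite{ORG} analyzed the limit $\eps\to0$ of this model. They identified a \emph{kinematic subspace} $\cK$ and proved that a solution starting $O(\eps)$-close to $\cK$ stays within $C\eps e^{\lambda t}$ of a massless solution on a fixed time interval, assuming that the massive solution avoids the singularities. For two vortices they also computed the leading terms of a formal \emph{slow manifold} on which the gyration is suppressed. They expected, by analogy with atmospheric models~\cite{Camassa,Vanneste}, that the expansion diverges and that no invariant slow manifold exists, but left both questions unproved. In later work, Ohsawa~\cite{Ohsawa} observed numerically that the distance to $\cK$ remains $O(\eps)$ for long times, while the bound available there grows exponentially in $t$.

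The general theory of such problems gives mostly upper bounds. Exponentially accurate averaging goes back to Neishtadt~\cite{Neishtadt} and to Benettin, Galgani, and Giorgilli~\cite{BGG}. Cotter and Reich~\cite{CR} applied it to semigeostrophic particles, whose equation of motion has the same form as ours. Almost invariant elliptic slow manifolds and their stability are treated in~\cite{GL02,MacKay,KW,BH}, and Gottwald, Oliver, and Tecu~\cite{GOT} proved that a corrected slow model of a single particle is accurate for times of order $1/\eps$. For two degrees of freedom, Gelfreich and Lerman~\cite{GL03} showed that the slow manifold persists outside exponentially thin resonance gaps. These results do not decide whether the series of a given system diverges, or whether its gaps are open. For a single massive vortex, in fact, the series converges to an invariant manifold.

In this paper, we prove both the upper bounds and the obstructions for massive vortices. Our first main result, Theorem~\ref{thm:stability}, extends the control of the distance to $\cK$, and to every truncation of the slow manifold up to order $c/\eps$, from times of order one to times $e^{c/\eps}$. For two vortices, Theorem~\ref{thm:tracking} replaces the exponential error growth in~\cite{ORG} by linear growth, and gives a massless model that remains valid for times $o(\eps^{-2})$. The averaging method in this part is the classical one cited above.

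The other two main results are the principal novelty. Theorem~\ref{thm:divergence} shows that the coefficients of the expansion grow factorially for every $N\ge2$ and all charges, so that the exponential accuracy of its truncations is optimal. Theorem~\ref{thm:nonexistence} shows that an invariant slow manifold fails to exist for two co-rotating vortices. Both concern the physical Hamiltonian itself. They involve no generic perturbation and no numerically evaluated Stokes constant.

\section{Massive Point Vortex Dynamics}
\subsection{Hamiltonian Formulation}
We use the nondimensional model of~\cite{RPF,ORG}. The vortices have charges $q_{j}=\pm1$ and positions $\br_{j}=(x_{j},y_{j})$, and $\br=(\br_{1},\dots,\br_{N})$ ranges over the set $\cQ\subset\R^{2N}$ of configurations of distinct points in the open unit disk. With $r_{j}\defeq|\br_{j}|$, set
\begin{equation}\label{eq:E}
E(\br)\defeq\sum_{j}\ln(1-r_{j}^{2})+\sum_{j<k}q_{j}q_{k}\ln\frac{1-2\br_{j}\cdot\br_{k}+r_{j}^{2}r_{k}^{2}}{|\br_{j}-\br_{k}|^{2}} .
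\end{equation}
Let $J\defeq\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and $\cJ\defeq\operatorname{diag}(q_{1}J,\dots,q_{N}J)$, so that $\cJ^{T}=\cJ^{-1}=-\cJ$. The massive system is
\begin{equation}\label{eq:massive}
\eps\,\ddot\br+2\cJ\dot\br=-\nabla E(\br),
\end{equation}
and its massless limit is the Kirchhoff system
\begin{equation}\label{eq:Kirchhoff}
\dot\br=V_{0}(\br)\defeq\tfrac12\cJ\nabla E(\br).
\end{equation}
As in~\cite{ORG}, we use the coordinates $\bP\defeq\eps\dot\br/2$ and $\bR\defeq\br-\cJ\bP$, in which~\eqref{eq:massive} is the Hamiltonian system
\begin{equation}\label{eq:H}
\dot\bR=\tfrac12\cJ\nabla_{\bR}H,\qquad\dot\bP=-\tfrac12\cJ\nabla_{\bP}H,\qquad
H=H_{0}+E(\bR+\cJ\bP),\qquad H_{0}\defeq\frac{2}{\eps}\,\bP\cdot\bP .
\end{equation}
Throughout, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $\eps$, on $t$, or on the order $n$ of an expansion.

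\subsection{Kinematic Subspace and Slow Manifold Expansion}
The kinematic subspace is $\cK=\{\bP=0\}$. By~\eqref{eq:massive}, a graph $\{\dot\br=V(\br)\}$ is invariant, meaning that the vector field is tangent to it, if and only if the \emph{defect}
\begin{equation}\label{eq:defect}
\cF(V)\defeq V-V_{0}-\frac{\eps}{2}\,\cJ\,DV\,V
\end{equation}
vanishes. The equation $\cF(V)=0$ has a unique formal solution $\sum_{n\ge0}\eps^{n}V_{n}$, given by
\begin{equation}\label{eq:Vn}
V_{n+1}=\frac12\,\cJ\sum_{k+l=n}DV_{k}\,V_{l}.
\end{equation}
We define its truncations, and the deviation of a state from them, by
\[
V^{[n]}\defeq\sum_{k<n}\eps^{k}V_{k},\qquad
\cS_{n}\defeq\{\dot\br=V^{[n]}(\br)\},\qquad
d_{n}\defeq\Bigl|\bP-\frac{\eps}{2}V^{[n]}(\br)\Bigr| .
\]
Thus $\cS_{0}=\cK$ and $d_{0}=|\bP|$, while $\cS_{1}$ is the first correction to $\cK$.

\subsection{Noether Invariants and Confinement}
Let $\cI(\br)\defeq\sum_{j}q_{j}r_{j}^{2}$ be the angular impulse. By rotational symmetry, \eqref{eq:Kirchhoff} conserves $\cI$, and~\eqref{eq:H} conserves the angular momentum
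\begin{equation}\label{eq:ell}
\ell\defeq\cI(\bR)-\cI(\bP).
\end{equation}
We say that $\br^{0}$ is \emph{confined} by a compact set $\cD\subset\cQ$ if it is an interior point of $\cD$ and the level set of $(E,\cI)$ through $\br^{0}$ does not meet $\partial\cD$. This condition involves only the massless system.

\begin{proposition}\label{prop:confined}
A configuration $\br^{0}\in\cQ$ is confined by some compact set if $N=2$, or if all charges are equal and $|\cI(\br^{0})|<1$.
\end{proposition}
\begin{proof}
It suffices to show that the level set is compact. Set $A_{jk}\defeq(1-r_{j}^{2})(1-r_{k}^{2})$ and $B_{jk}\defeq|\br_{j}-\br_{k}|^{2}$. The fraction in~\eqref{eq:E} equals $1+A_{jk}/B_{jk}$.

For two opposite charges, $e^{-E}=1/A_{12}+1/B_{12}$, so $A_{12},B_{12}\ge e^{E}$. For two equal charges, $e^{E}=A_{12}+A_{12}^{2}/B_{12}$, so on a level set $A_{12}\to0$ if and only if $B_{12}\to0$. Together these limits force $r_{1},r_{2}\to1$, which is impossible because $|\cI|<2$ is fixed. In the last case, $1-r_{j}^{2}\ge1-|\cI|$ for all $j$. The interaction terms are positive, so each is bounded above, and each $B_{jk}$ is bounded below.
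\end{proof}

\subsection{Complex Coordinates}
In Sections~\ref{sec:divergence} and~\ref{sec:nonexistence}, we treat $z_{j}\defeq x_{j}+\rmi q_{j}y_{j}$ and $w_{j}\defeq x_{j}-\rmi q_{j}y_{j}$ as independent complex variables. Then $\cJ=-\rmi\mathsf{S}$, where $\mathsf{S}(z,w)\defeq(z,-w)$. With $h\defeq\eps/2$ and primes denoting derivatives in $s\defeq\rmi t$, the system~\eqref{eq:massive} reads
\begin{equation}\label{eq:complex}
z_{j}'-hz_{j}''=-\partial_{w_{j}}E,\qquad w_{j}'+hw_{j}''=\partial_{z_{j}}E .
\end{equation}
The $j$-th wall term of $E$ is $\ln(1-z_{j}w_{j})$, and the $(j,k)$ interaction term is
\begin{equation}\label{eq:pair}
\ln\frac{(1-z_{j}w_{k})(1-z_{k}w_{j})}{(z_{j}-z_{k})(w_{j}-w_{k})}\quad\text{if }q_{j}=q_{k},
\qquad
\ln\frac{(z_{j}-w_{k})(w_{j}-z_{k})}{(1-z_{j}z_{k})(1-w_{j}w_{k})}\quad\text{if }q_{j}=-q_{k}.
\end{equation}

\section{Averaging and Long-Time Approximation by Massless Solutions}
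We first normalize the Hamiltonian up to an exponentially small remainder, and then compare the resulting almost invariant manifold with the explicit manifolds $\cS_{n}$. Theorems~\ref{thm:stability} and~\ref{thm:tracking} follow from these two steps.

\subsection{Exponentially Accurate Averaging}
Fix a compact set $\cD\subset\cQ$. Let $\cD_{s}$ be its open $s$-neighborhood in $\CC^{2N}$, and let $\cB_{s}\defeq\cD_{s}\times\{\bP\in\CC^{2N}:|\bP|<s\}$. We write $\norm{\cdot}_{s}$ for the supremum norm on either set. Choose $\rho>0$ so that $E$ is holomorphic and bounded on $\cD_{16\rho}$. The flow of $H_{0}$ is $\Theta_{2t/\eps}$, where the circle action $\Theta_{\theta}(\bR,\bP)\defeq(\bR,e^{-\theta\cJ}\bP)$ preserves each $\cB_{s}$. Hence there is only one fast phase, although there are $N$ fast degrees of freedom. Moreover, $H_{0}$ is positive definite in $\bP$ whatever the signs of the charges.

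\begin{proposition}\label{prop:nf}
For small $\eps$, there is a holomorphic symplectic map $\Phi\colon\cB_{5\rho}\to\cB_{8\rho}$, real on real points, such that $H\circ\Phi=H_{0}+g+f$, where $g$ is $\Theta$-invariant and
\[
\norm{\Phi-\mathrm{id}}_{5\rho}\le C\eps,\qquad\norm{g}_{5\rho}\le C,\qquad\norm{f}_{5\rho}\le Ce^{-c/\eps}.
\]
On $\cB_{4\rho}$, the $\bR$-component of $\Phi-\mathrm{id}$ is $O(\eps|\bP|+\eps^{2})$.
\end{proposition}
\begin{proof}
We follow Neishtadt's iteration~\cite{Neishtadt}. Consider a Hamiltonian $H_{0}+g+f$ on $\cB_{s}$ with $g$ invariant. Let $\bar f$ be the $\Theta$-average of $f$, and set
\[
\chi\defeq\frac{\eps}{4\pi}\int_{0}^{2\pi}\theta\,(f-\bar f)\circ\Theta_{\theta}\,d\theta .
\]
Then $\{H_{0},\chi\}=\bar f-f$ and $\norm{\chi}_{s}\le\pi\eps\norm{f}_{s}$. By Cauchy's estimate, the flow $\phi^{\tau}$ of $\chi$, $0\le\tau\le1$, moves points of $\cB_{s-2\delta}$ by at most $C\eps\norm{f}_{s}/\delta$, provided that this is less than $\delta$. Taylor's formula gives $(H_{0}+g+f)\circ\phi^{1}=H_{0}+(g+\bar f)+f_{+}$ with
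\[
f_{+}=\int_{0}^{1}\{g+\tau f+(1-\tau)\bar f,\chi\}\circ\phi^{\tau}\,d\tau,
\qquad
\norm{f_{+}}_{s-2\delta}\le C\Bigl(\norm{\nabla g}_{s-\delta}+\frac{\norm{f}_{s}}{\delta}\Bigr)\frac{\eps\norm{f}_{s}}{\delta}.
\]

Apply this step once with $g=0$, $f=E(\bR+\cJ\bP)$, $s=8\rho$, and $\delta=\rho$. We obtain $g_{1},f_{1}$ with $\norm{\nabla g_{1}}_{6\rho}\le C_{1}$ and $\norm{f_{1}}_{6\rho}\le C_{1}\eps$. Then apply it $\lfloor\rho/(2K\eps)\rfloor$ more times with $\delta=K\eps$, where $K\ge1$. Suppose that $\norm{f_{j}}\le2^{1-j}C_{1}\eps$ for $j\le k$, each on its own domain. Then $\norm{\nabla g_{k}}\le C_{1}+C\sum_{j<k}\norm{f_{j}}/\delta$ is bounded independently of $k$ and $K$, and so $\norm{f_{k+1}}\le(C/K)\norm{f_{k}}$. The $k$-th displacement is at most $C2^{-k}\eps/K$. A large fixed $K$ closes the induction, and the composition $\Phi$ of all the steps satisfies the three bounds.

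The first generator vanishes on $\{\bP=0\}$, so its $\bR$-gradient is $O(\eps|\bP|)$. The later generators are $O(2^{-k}\eps^{2})$ on $\cB_{5\rho}$, so together they move points of $\cB_{4\rho}$ by $O(\eps^{2})$. This proves the last claim.
\end{proof}

Since $g$ is $\Theta$-invariant, $\nabla_{\bP}g(\bR,0)=0$. Thus $\{\bP=0\}$ is invariant for $H_{0}+g$. We next identify its image under $\Phi$.

\begin{proposition}\label{prop:graph}
Over $\cD_{4\rho}$, the manifold $\Phi(\{\bP=0\})$ is the graph $\{\dot\br=V_{*}(\br)\}$ of a holomorphic map with $\norm{V_{*}}_{4\rho}\le C$ and $\norm{\cF(V_{*})}_{4\rho}\le Ce^{-c/\eps}$. Moreover, with $0^{0}\defeq1$,
\begin{gather}
\norm{V_{n}}_{3\rho}\le C^{n+1}n!\quad(n\ge0),\qquad
\bigl\|V_{*}-V^{[n]}\bigr\|_{3\rho}\le C(Cn\eps)^{n}+Ce^{-c/\eps}\quad(0\le n\le c/\eps),\label{eq:Gevrey}\\
g(\bR,0)=E^{1}(\bR)+O(\eps^{2})\ \text{ on }\cD_{2\rho},\qquad\text{where}\quad E^{1}\defeq E-\frac{\eps}{8}\,\nabla E\cdot\nabla E.\label{eq:E1}
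\end{gather}
\end{proposition}
\begin{proof}
The $\br$-component of $\Phi(\bR,0)$ is $\bR+O(\eps)$. By Cauchy's estimate and the contraction principle, it has a holomorphic inverse on $\cD_{4\rho}$. The $\bP$-component is $O(\eps)$, so $\dot\br=2\bP/\eps$ defines a bounded map $V_{*}$. On the graph, the derivative of $\bP-\frac{\eps}{2}V_{*}(\br)$ along~\eqref{eq:massive} equals $-\cJ\cF(V_{*})$. Only $f$ contributes to this derivative, which gives the bound on $\cF(V_{*})$.

Let $M$ bound $V_{0}$ and $V_{*}$ on $\cD_{4\rho}$. Fix $n\ge1$ and set $\eps_{n}\defeq\rho/(4Mn)$. For complex $e$ with $|e|\le\eps_{n}$, let $T_{e}V\defeq V_{0}+\frac{e}{2}\cJ\,DV\,V$. If the domain is shrunk by $\rho/n$, Cauchy's estimate shows that $T_{e}$ preserves the bound $2M$, and that it has Lipschitz constant $|e|/(2\eps_{n})$ on maps with this bound. Hence $T_{e}^{n}0$ is a polynomial in $e$ that is bounded by $2M$ on $\cD_{3\rho}$, and its first $n$ coefficients are $V_{0},\dots,V_{n-1}$. Cauchy's estimate in $e$ gives $\norm{V_{n-1}}_{3\rho}\le2M\eps_{n}^{1-n}$ and, for $\eps\le\eps_{n}/2$,
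\[
\bigl\|T_{\eps}^{n}0-V^{[n]}\bigr\|_{3\rho}\le4M(\eps/\eps_{n})^{n}.
\]
Since $V_{*}=T_{\eps}V_{*}+\cF(V_{*})$, the Lipschitz bound gives
$\norm{V_{*}-T_{\eps}^{n}0}_{3\rho}\le M(\eps/\eps_{n})^{n}+2\norm{\cF(V_{*})}_{4\rho}$. This proves~\eqref{eq:Gevrey}.

In particular, $\Phi(\bR,0)=(\bR,\frac{\eps}{4}\cJ\nabla E(\bR))+O(\eps^{2})$ on $\cD_{2\rho}$. The value of $H$ at this point is $E+(\frac{\eps}{8}-\frac{\eps}{4})\nabla E\cdot\nabla E+O(\eps^{2})$, which proves~\eqref{eq:E1}.
\end{proof}

\subsection{Stability for Exponentially Long Times}
\begin{theorem}[Stability of $\cK$ and $\cS_{n}$]\label{thm:stability}
Let $N$ and the charges be arbitrary, and let $\cD\subset\cQ$ be compact. There are $c,C>0$ such that, for small $\eps$, every solution of~\eqref{eq:massive} with $\br(0)\in\cD$ and $|\bP(0)|\le c$ satisfies
\begin{gather}
|d_{n}(t)-d_{n}(0)|\le C\eps\,d_{n}(0)+C\eps(Cn\eps)^{n}+Ce^{-c/\eps}\qquad(0\le n\le c/\eps),\label{eq:dn}\\
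|E(\br(t))-E(\br(0))|+|\cI(\br(t))-\cI(\br(0))|\le C(\eps+|\bP(0)|)\label{eq:EI}
\end{gather}
for $|t|\le e^{c/\eps}$, as long as $\br$ remains in $\cD$. If $\br^{0}$ is confined by $\cD$, then, for a smaller $c$ depending on $\br^{0}$, every solution with $|\br(0)-\br^{0}|+|\bP(0)|\le c$ exists and remains in $\cD$ for $|t|\le e^{c/\eps}$.
\end{theorem}
\begin{proof}
While $\br\in\cD$ and $|\bP|\le\rho$, the variables $(\tilde\bR,\tilde\bP)\defeq\Phi^{-1}(\bR,\bP)$ are defined and differ from $(\bR,\bP)$ by $O(\eps)$. The function $|\tilde\bP|^{2}$ Poisson commutes with $H_{0}+g$, so its time derivative is $O(|\tilde\bP|e^{-c/\eps})$. After decreasing $c$, we obtain
\begin{equation}\label{eq:Ptilde}
\bigl||\tilde\bP(t)|-|\tilde\bP(0)|\bigr|\le C\eps\,e^{-c/\eps}\qquad\text{for }|t|\le e^{c/\eps}.
\end{equation}
In particular, $|\bP|$ cannot reach $\rho$ if $|\bP(0)|\le\rho/2$.

As a function of $(\tilde\bR,\tilde\bP)$, the vector $\bP-\frac{\eps}{2}V_{*}(\br)$ vanishes at $\tilde\bP=0$, and its $\tilde\bP$-derivative is $I+O(\eps)$. Its length is therefore $(1+O(\eps))|\tilde\bP|$. Together with~\eqref{eq:Ptilde} and~\eqref{eq:Gevrey}, this proves~\eqref{eq:dn}.

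Conservation of $H$ and~\eqref{eq:Ptilde} show that $g(\tilde\bR,\tilde\bP)$ changes by $O(e^{-c/\eps})$. We have $g=E(\br)+O(\eps+|\bP|)$ by~\eqref{eq:E1}, and $\ell=\cI(\br)+O(|\bP|)$ by~\eqref{eq:ell}. This proves~\eqref{eq:EI}. Finally, if $\br^{0}$ is confined by $\cD$, then $|E-E(\br^{0})|+|\cI-\cI(\br^{0})|$ has a positive minimum on $\partial\cD$. For small $c$ and $\eps$, the bound~\eqref{eq:EI} prevents $\br$ from reaching $\partial\cD$.
\end{proof}

\begin{corollary}\label{cor:stability}
Let $\br^{0}$ be confined, and suppose that $|\br(0)-\br^{0}|+|\bP(0)|=O(\eps)$. Then, for $|t|\le e^{c/\eps}$:
\begin{enumerate}[(i)]
\item the solution stays $O(\eps)$-close to $\cK$;
\item on each time window of a fixed length it is $O(\eps)$-close to a massless solution, uniformly in the window;
\item if it starts on $\cS_{n}$, then $d_{n}(t)=O(\eps^{n+1})$ for fixed $n$, and $d_{n}(t)=O(e^{-c/\eps})$ for $n=\lfloor c/\eps\rfloor$.
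\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (iii) follow from~\eqref{eq:dn}, with $c$ so small that $Cc\le1/e$. Part (ii) follows from $\dot\bR=V_{0}(\br)=V_{0}(\bR)+O(\eps)$ and Gronwall's inequality.
\end{proof}

\subsection{Specialization to Two Vortices}
Let $N=2$. We call $\br^{0}$ \emph{regular} if $dE$ and $d\cI$ are independent on the connected component $\Lambda$ of the level set of $(E,\cI)$ through $\br^{0}$. The analytic map $(E,\cI)$ is a submersion almost everywhere, so Sard's theorem shows that almost every configuration is regular.

\begin{theorem}[Long-time approximation of two massive vortices]\label{thm:tracking}
Let $N=2$ with arbitrary signs, let $\br^{0}$ be regular, and suppose that $|\br(0)-\br^{0}|+|\bP(0)|=O(\eps)$. Let $\br^{0}(t)$ be the solution of~\eqref{eq:Kirchhoff} starting at $\br^{0}$, and let $\bR^{1}(t)$ solve $\dot\bR^{1}=\frac12\cJ\nabla E^{1}(\bR^{1})$ with $\bR^{1}(0)=\bR(0)$. Then, for $|t|\le e^{c/\eps}$,
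\[
|\bP(t)|\le C\eps,\qquad
|\br(t)-\br^{0}(t)|\le C\eps(1+|t|),\qquad
|\bR(t)-\bR^{1}(t)|\le C\eps^{2}(1+|t|).
\]
\end{theorem}
\begin{proof}
The first bound follows from Proposition~\ref{prop:confined} and Corollary~\ref{cor:stability}. Let $F$ be $E$ or $E^{1}$. It Poisson commutes with $\cI$, and $\Lambda$ is compact. The Liouville--Arnold theorem~\cite{AKN} gives coordinates $(F,\cI,\theta)$ near $\Lambda$, with $\theta\in\mathbb{T}^{2}$ and smooth dependence on $\eps$, in which the flow of $F$ is $\dot\theta=\omega(F,\cI)$.

Suppose that a curve starts near $\Lambda$, satisfies the equations of $F$ with an error $O(\delta)$, and conserves $F$ and $\cI$ up to $O(\delta)$. Then it stays in the chart, and $\dot\theta$ differs from the initial value of $\omega$ by $O(\delta)$. It therefore stays within $O(\delta(1+|t|))$ of any exact solution that starts $O(\delta)$-close to it.

For the second bound, apply this to the curve $\bR(t)$ with $F=E$ and $\delta=\eps$, using~\eqref{eq:EI}. For the third, apply it to $\tilde\bR(t)$ with $F=E^{1}$ and $\delta=\eps^{2}$. Indeed, $\tilde\bP=O(\eps)$ and $\nabla_{\bP}g(\cdot,0)=0$, so by~\eqref{eq:E1} both $g$ and $\nabla_{\bR}g$ agree with $E^{1}$ and $\nabla E^{1}$ up to $O(\eps^{2})$ along the solution. We saw that $g$ changes by $O(e^{-c/\eps})$. Also $\tilde\bR=\bR+O(\eps^{2})$ by Proposition~\ref{prop:nf}, and so $\cI(\tilde\bR)=\ell+O(\eps^{2})$.
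\end{proof}

\begin{remark}
The correction $-\frac{\eps}{8}|\nabla E|^{2}$ does not appear in~\cite{ORG}, where the dynamics on the slow manifold is formally identified with the massless dynamics. Note also that changing $\dot\br(0)$ by $O(1)$ moves $\bR(0)$ by $O(\eps)$ in any desired direction. If the derivative of $\omega$ does not vanish at $\Lambda$, the third bound then yields two massive solutions with the same initial positions whose phases separate at a rate of order $\eps$. In that case the linear growth in the second bound is optimal.
\end{remark}

\section{Divergence of the Slow Manifold Expansion}\label{sec:divergence}
For $N=1$, the circular motions with angular speed $\Omega$ given by the bounded root of $\Omega-h\Omega^{2}=1/(1-r_{1}^{2})$ form an invariant slow manifold that is analytic in $\eps$. We show that a second vortex always destroys the convergence. The idea is to evaluate the rational maps $V_{n}$ near a complex singularity, where~\eqref{eq:Vn} reduces to a recursion for integers, and to carry the growth back to real configurations by a polynomial inequality. Using such inequalities to propagate divergence is an idea of Ilyashenko~\cite{Ilyashenko} and P\'erez-Marco~\cite{PM}.

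\subsection{Reduction to an Integer Recursion}
Let $\Pi$ be the product of all the polynomials $1-r_{j}^{2}$, $1-2\br_{j}\cdot\br_{k}+r_{j}^{2}r_{k}^{2}$, and $|\br_{j}-\br_{k}|^{2}$ in~\eqref{eq:E}. By induction on~\eqref{eq:Vn}, $\Pi^{2n+1}V_{n}$ is a polynomial map of degree at most $(2n+1)\deg\Pi$. For $n\ge1$, we also have
\begin{equation}\label{eq:defect-n}
\cF(V^{[n]})=-\frac{\eps}{2}\,\cJ\sum_{\substack{k,l\le n-1\\k+l\ge n-1}}\eps^{k+l}DV_{k}\,V_{l},
\end{equation}
so $\Pi^{4n-1}\cF(V^{[n]})$ is a polynomial map of degree at most $(4n-1)\deg\Pi$.

Define integers by $u_{0}=1$, $v_{0}=3$, and
\begin{equation}\label{eq:uv}
u_{n+1}=-\sum_{k+l=n}u_{k}\bigl(ku_{l}+(k+1)v_{l}\bigr),\qquad
v_{n+1}=\sum_{k+l=n}v_{k}\bigl((k+1)u_{l}+kv_{l}\bigr).
\end{equation}
We show in the Appendix that
\begin{equation}\label{eq:growth}
M_{n}\defeq\max(|u_{n}|,|v_{n}|)\ge n!.
\end{equation}

\begin{proposition}\label{prop:circle}
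Let $N\ge2$. There are a compact set $\Gamma\subset\CC^{2N}\setminus\{\Pi=0\}$ and $c>0$ such that, for all $n\ge0$ and $\eps>0$,
\[
\max_{\Gamma}|V_{n}|\ge c^{n+1}n!,\qquad
\max_{\Gamma}\bigl|\cF(V^{[n+1]})\bigr|\ge c^{n+1}\eps^{2n+1}(n!)^{2}.
\]
\end{proposition}
\begin{proof}
In the coordinates $(z,w)$, write $V_{n}=\rmi\,2^{-n}U_{n}$. Then
\begin{equation}\label{eq:Un}
U_{0}=(-\partial_{w}E,\partial_{z}E),\qquad U_{n+1}=\mathsf{S}\sum_{k+l=n}DU_{k}\,U_{l}.
\end{equation}
Let $q\defeq q_{1}q_{2}$. For small complex $\delta\ne0$, define an affine change of variables $\Psi_{\delta}$ by
\begin{align*}
z_{1}&=1+\delta X+\delta^{2}Z,& z_{2}&=1-q\delta X+q\delta^{2}Z,\\
w_{1}&=1+\delta^{3}Y+\delta^{2}W,& w_{2}&=1-q\delta^{3}Y+q\delta^{2}W,
\end{align*}
leaving the other vortices unchanged. Let $\xi$ denote the new variables. Let $\xi_{*}$ be a point with $X=Y=1$ and $Z=W=0$ at which the other vortices occupy distinct real points of the disk.

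Consider the factors in $E$ that involve only the first two vortices; see~\eqref{eq:pair}. If $q=1$, the four factors $1-z_{j}w_{k}$ have the form $\delta(\pm X+O(\delta))$, and the denominators are $2\delta X$ and $2\delta^{3}Y$. If $q=-1$, the four factors $1-z_{1}w_{1}$, $1-z_{2}w_{2}$, $z_{1}-w_{2}$, and $w_{1}-z_{2}$ have that same form, and the denominators are $\delta(-2X+O(\delta))$ and $\delta^{3}(-2Y+O(\delta))$. The factors that couple these two vortices to a vortex $k\ge3$ tend to $\pm(1-z_{k})$ or $\pm(1-w_{k})$, which are nonzero. In both cases, the $\xi$-gradient of $E\circ\Psi_{\delta}$ thus extends holomorphically to a polydisk about $(\delta,\xi)=(0,\xi_{*})$. At $\delta=0$ it is the gradient of
\[
3\ln X-\ln Y+(\text{a function of the other vortices}).
\]

Define the rescaled pull-backs $\hat U_{n}\defeq(2\delta^{4})^{n+1}\Psi_{\delta}^{*}U_{n}$. Since
\[
dz_{1}\wedge dw_{1}+dz_{2}\wedge dw_{2}=2\delta^{4}(dX\wedge dY+dZ\wedge dW),
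\]
the field $\hat U_{0}$ is holomorphic on the polydisk and equals $Y^{-1}\partial_{X}+3X^{-1}\partial_{Y}$ at $\delta=0$. The map $\Psi_{\delta}$ is affine and its linear part commutes with $\mathsf{S}$, so the $\hat U_{n}$ obey the recursion in~\eqref{eq:Un}. They are therefore all holomorphic on the same polydisk, and induction gives
\[
\hat U_{n}\big|_{\delta=0}=(XY)^{-n-1}\bigl(u_{n}X\partial_{X}+v_{n}Y\partial_{Y}\bigr)
\]
with $u_{n},v_{n}$ as in~\eqref{eq:uv}. Set $\Gamma\defeq\{\Psi_{\delta}(\xi_{*}):|\delta|=\delta_{0}\}$ for a small fixed $\delta_{0}$. The maximum principle in $\delta$ gives $M_{n}\le C^{n+1}\max_{\Gamma}|V_{n}|$, and~\eqref{eq:growth} yields the first bound.

By~\eqref{eq:defect-n}, the field $(2\delta^{4})^{2n+2}\Psi_{\delta}^{*}\cF(V^{[n+1]})$ is also holomorphic on the polydisk, and only the term $k=l=n$ survives at $\delta=0$. At $(0,\xi_{*})$, its $X$- and $Y$-components have moduli $h^{2n+1}|u_{n}A|$ and $h^{2n+1}|v_{n}B|$, where
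\[
A\defeq nu_{n}+(n+1)v_{n},\qquad B\defeq(n+1)u_{n}+nv_{n}.
\]
We claim that $\max(|u_{n}A|,|v_{n}B|)\ge M_{n}^{2}/8$. This is clear for $n=0$. For $n\ge1$, symmetry and homogeneity let us assume that $u_{n}=1\ge|v_{n}|$. If $|A|<1/2$, then $v_{n}<-1/4$ and $B=A+1-v_{n}>1/2$, which proves the claim. The maximum principle now gives the second bound.
\end{proof}

\subsection{Divergence at Real Configurations}
The Remez inequality of Brudnyi and Ganzburg~\cite{BG} states that, if $\mathcal{A}$ is a subset of positive measure of a cube $Q\subset\R^{m}$, then every real polynomial $G$ of degree at most $d$ satisfies
\[
\sup_{Q}|G|\le(4m\operatorname{vol}Q/\operatorname{vol}\mathcal{A})^{d}\,\sup_{\mathcal{A}}|G|.
\]
Bernstein's inequality for the growth of a polynomial off an interval, applied in each variable, gives $\max_{\Gamma}|G|\le C^{d}\sup_{Q}|G|$ for compact $\Gamma\subset\CC^{m}$. Hence
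\begin{equation}\label{eq:Remez}
\max_{\Gamma}|G|\le C(\mathcal{A},\Gamma)^{d}\,\sup_{\mathcal{A}}|G| .
\end{equation}

\begin{theorem}[Divergence of the expansion]\label{thm:divergence}
Let $N\ge2$ with arbitrary signs, and let $\mathcal{A}\subset\cQ$ be a measurable set of positive measure. There are $c,C>0$ such that, for all $n\ge0$ and $0<\eps\le1$,
\[
\sup_{\mathcal{A}}|V_{n}|\ge c^{n+1}n!,\qquad
\sup_{\mathcal{A}}\bigl|\cF(V^{[n]})\bigr|\ge e^{-C/\eps}.
\]
The series $\sum_{n}\eps^{n}V_{n}(\br)$ has radius of convergence zero for almost every $\br\in\cQ$.
\end{theorem}
\begin{proof}
Apply~\eqref{eq:Remez} to the components of $\Pi^{2n+1}V_{n}$ and $\Pi^{4n+3}\cF(V^{[n+1]})$, whose degrees are $O(n+1)$. Since $|\Pi|$ is bounded below on $\Gamma$ and above on $\cQ$, both bounds of Proposition~\ref{prop:circle} hold with $\mathcal{A}$ in place of $\Gamma$ and a smaller $c$. This gives the first inequality. Because $n!\,x^{n}\ge e^{-1/x}$ for $x>0$, we have
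\[
c^{n+1}\eps^{2n+1}(n!)^{2}\ge c\,\eps\,e^{-2/(\sqrt{c}\,\eps)}.
\]
Together with $\cF(V^{[0]})=-V_{0}$, this gives the second.

If the radius of convergence were positive on a set of positive measure, then for some integer $L$ the set $\{\br:|V_{n}(\br)|\le L^{n+1}\text{ for all }n\}$ would have positive measure. This contradicts the first inequality.
\end{proof}

These bounds match those of Proposition~\ref{prop:graph}. On every compact set $\cD\subset\cQ$ of positive measure, and for small $\eps$,
\[
c^{n+1}n!\le\max_{\cD}|V_{n}|\le C^{n+1}n!,\qquad
e^{-C/\eps}\le\inf_{n}\max_{\cD}\bigl|\cF(V^{[n]})\bigr|\le e^{-c/\eps}.
\]

\section{Resonant Normal Forms and Nonexistence of the Slow Manifold}\label{sec:nonexistence}
A divergent series may still be asymptotic to a family of invariant manifolds, as often happens in the normally hyperbolic case. We now rule this out for two co-rotating vortices. By reflection, we may take $q_{1}=q_{2}=1$.

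\subsection{A Preview of the Result}
Let $\sigma_{\rm c}\approx0.2137$ be the real root of $7\sigma^{3}-3\sigma^{2}+5\sigma-1$. The \emph{symmetric pair} $\br_{2}=-\br_{1}$ with $r_{1}^{2}=\sigma$ rotates rigidly, and $\sigma<\sigma_{\rm c}$ is the classical range in which the massless pair is linearly stable~\cite{Havelock}.

\begin{theorem}[Nonexistence of an invariant slow manifold]\label{thm:nonexistence}
Let $N=2$ and $q_{1}=q_{2}$. Let $\cU\subset\cQ$ be a rotation-invariant open set that contains a symmetric pair with $0<\sigma<\sigma_{\rm c}$, and let $K>0$. There are $\eps_{0}>0$ and a set $\cE\subset(0,\infty)$, with no accumulation point other than $0$, such that for $\eps\in(0,\eps_{0})\setminus\cE$ no rotation-equivariant map $V\in C^{1}(\cU,\R^{4})$ with $\norm{V}_{C^{1}}\le K$ has an invariant graph $\{\dot\br=V(\br)\}$.
\end{theorem}

The hypotheses say that the manifold $\{\bP=\frac{\eps}{2}V(\br)\}$ is rotationally symmetric and $O(\eps)$-close to $\cK$ in the $C^{1}$ sense, as each $\cS_{n}$ is over compact sets. No regularity in $\eps$ is assumed.

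The proof locates a pair at which a gyration frequency is exactly $p$ times the slow frequency. It is well known that such a resonance breaks a family of periodic orbits if a certain normal form coefficient is nonzero~\cite{Schmidt,GL03,MacKay}. The difficulty is that this coefficient has order $p+1\sim1/\eps$. We continue it analytically along the resonance curve to $\sigma=0$, where it becomes a rational number, and compute this number modulo $p$ when $p$ is prime.

\subsection{Rotating Pairs and Their Frequencies}
Let $\gamma(\sigma)\defeq(1+3\sigma^{2})/(1-\sigma^{2})$. For small $\eps$, define $\Omega$ and $\eta\in(0,1)$ by
\begin{equation}\label{eq:Omega}
2\sigma\Omega(1-h\Omega)=\gamma,\quad h\Omega<\frac12,\qquad
\eta\defeq\frac{h\Omega}{1-h\Omega},\qquad\text{so that}\quad
\eta+\frac1\eta+2=\frac{4\sigma}{\eps\gamma}.
\end{equation}
We pass to the rotating frame by setting $\tau\defeq\rmi\Omega t$ and
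\[
z_{1,2}=\sigma^{1/2}e^{\tau}(\sigma Z\pm X),\qquad w_{1,2}=\sigma^{-1/2}e^{-\tau}(W\pm\sigma Y).
\]
Up to a constant, the energy becomes
\begin{equation}\label{eq:Erot}
E=\sum_{\pm,\pm}\ln\bigl(1-(\sigma Z\pm X)(W\pm\sigma Y)\bigr)-\ln(XY),
\end{equation}
where the sum runs over all four choices of signs. With $L(\mu)\defeq(1+\mu)(1-\eta\mu)$ and $\partial\defeq d/d\tau$, the system~\eqref{eq:complex} becomes
\begin{equation}\label{eq:rot}
\begin{aligned}
\gamma L(\partial)X&=-\partial_{Y}E,&\qquad\gamma L(-\partial)Y&=-\partial_{X}E,\\
\gamma L(\partial)Z&=-\partial_{W}E,&\gamma L(-\partial)W&=-\partial_{Z}E.
\end{aligned}
\end{equation}
We regard $\sigma$ and $\eta$ as its parameters. The unequal scaling of $Z$ and $W$ makes~\eqref{eq:rot} analytic at $\sigma=0$ while keeping the effect of the wall in that limit.

On $Z=W=0$ we have $-\partial_{Y}E=\gamma(\sigma XY)/Y$ and $-\partial_{X}E=\gamma(\sigma XY)/X$. Hence $(X,Y,Z,W)=(1,1,0,0)$ is an equilibrium; it is the symmetric pair rotating with angular velocity $\Omega$. Set
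\[
\kappa\defeq\frac{4(1+\sigma^{2})}{(1-\sigma^{2})(1+3\sigma^{2})},\qquad
\alpha\defeq\sigma\kappa,\qquad
\beta\defeq\frac{8\sigma^{2}}{(1-\sigma^{2})(1+3\sigma^{2})},\qquad
\Delta\defeq(1-\alpha)^{2}-\sigma^{2}\alpha^{2}.
\]
Here $\gamma\kappa=2(1-\sigma)^{-2}+2(1+\sigma)^{-2}$ and $\gamma\beta=\sigma\,d\gamma/d\sigma$. For perturbations proportional to $e^{\mu\tau}$, the linearization of~\eqref{eq:rot}, divided by $\gamma$, splits into a $(Z,W)$-block and an $(X,Y)$-block:
\[
\mathsf{A}(\mu)=\begin{bmatrix}L(\mu)-\alpha&-\kappa\\-\sigma^{4}\kappa&L(-\mu)-\alpha\end{bmatrix},\qquad
\mathsf{B}(\mu)=\begin{bmatrix}L(\mu)-\beta&1-\beta\\1-\beta&L(-\mu)-\beta\end{bmatrix}.
\]
Their determinants are
\begin{equation}\label{eq:dets}
\begin{split}
\det\mathsf{A}(\mu)&=\eta^{2}\mu^{4}-(1+\eta^{2}-2\eta\alpha)\mu^{2}+\Delta,\\
\det\mathsf{B}(\mu)&=\mu^{2}\bigl(\eta^{2}\mu^{2}-(1+\eta^{2}-2\eta\beta)\bigr).
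\end{split}
\end{equation}
For $0\le\sigma<\sigma_{\rm c}$ we have $\alpha(1+\sigma)<1$, so $0<\sqrt\Delta\le1-\alpha$, and also $\beta<1$. It follows that $\det\mathsf{A}$ has real roots $\pm\mu_{1},\pm\mu_{2}$ with $0<\mu_{1}<\mu_{2}$, and $\det\mathsf{B}$ has roots $0,0,\pm\mu_{3}$ with $\mu_{3}>0$. The double zero comes from the rotational symmetry, and the frequencies of the pair are $\omega_{j}\defeq\Omega\mu_{j}$. As $\eps\to0$, locally uniformly in $\sigma\in(0,\sigma_{\rm c})$, the frequency $\omega_{1}$ stays bounded while $\omega_{2},\omega_{3}\to\infty$. By~\eqref{eq:dets} and~\eqref{eq:Omega}, the ratio $\lambda\defeq\omega_{2}/\omega_{1}$ satisfies
\begin{equation}\label{eq:ratio}
\lambda+\frac1\lambda=\frac{\eta+\eta^{-1}-2\alpha}{\sqrt\Delta}
=\frac{4}{\eps}\,\frac{\sigma}{\gamma\sqrt\Delta}-\frac{2+2\alpha}{\sqrt\Delta}.
\end{equation}

\subsection{Resonances of Prime Order}
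Fix $\sigma_{1}\in(0,\sigma_{\rm c})$. For every large prime $p$, the resonance condition $\lambda=p$, that is,
\[
\eta+\eta^{-1}=2\alpha+(p+p^{-1})\sqrt\Delta,
\]
defines an analytic function $\eta=\eta_{p}(\sigma)\in(0,1)$ on $[0,\sigma_{1}]$. The $\mu_{j}$ are analytic along this curve, and
\begin{equation}\label{eq:sigma0}
\eta=1/p,\qquad(\mu_{1},\mu_{2},\mu_{3})=\bigl(1,\,p,\,\sqrt{p^{2}+1}\bigr)\qquad\text{at }\sigma=0.
\end{equation}

\begin{proposition}\label{prop:prime}
There is a finite set $\Sigma_{p}$ such that the following hold for $\sigma\in(0,\sigma_{1}]\setminus\Sigma_{p}$ and $\eta=\eta_{p}(\sigma)$:
\begin{enumerate}[(i)]
\item $k_{1}\mu_{1}+k_{2}\mu_{2}+k_{3}\mu_{3}\ne0$ for all $k\in\Z^{3}$ with $k_{3}\ne0$ and $|k_{1}|+|k_{2}|+|k_{3}|\le p+1$;
\item no polynomial $(X,Y,Z,W)=(1,1,0,0)+\sum_{j=1}^{p}\mathbf{c}_{j}\zeta^{j}$ in $\zeta\defeq e^{\mu_{1}\tau}$, with $\mathbf{c}_{j}\in\CC^{4}$ and $\mathbf{c}_{1}\ne0$, solves~\eqref{eq:rot} modulo $\zeta^{p+1}$.
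\end{enumerate}
\end{proposition}
\begin{proof}
Each of the finitely many combinations in (i) is analytic on $[0,\sigma_{1}]$. It is nonzero at $\sigma=0$ because $\sqrt{p^{2}+1}$ is irrational, so it has finitely many zeros.

Where (i) holds, $\mathsf{B}(j\mu_{1})$ is invertible for $1\le j\le p$. The matrix $\mathsf{A}(j\mu_{1})$ is invertible for $2\le j\le p-1$. Also $L(\mu_{1})\ne\alpha$: for $\sigma>0$ this follows from $\det\mathsf{A}(\mu_{1})=0$, and for $\sigma=0$ from~\eqref{eq:sigma0}. After rescaling $\zeta$, a solution must therefore have
\[
\mathbf{c}_{1}=\Bigl(0,\,0,\,\frac{\kappa}{L(\mu_{1})-\alpha},\,1\Bigr).
\]
The equations of orders $2,\dots,p-1$ then determine $\mathbf{c}_{2},\dots,\mathbf{c}_{p-1}$. These are meromorphic in $\sigma$ near $[0,\sigma_{1}]$ and regular at $\sigma=0$. At order $p$, the $(Z,W)$-equations take the form $\mathsf{A}(\mu_{2})(Z_{p},W_{p})^{T}=(F_{Z},F_{W})^{T}$, whose right-hand side is determined by the lower coefficients. The row $(L(-\mu_{2})-\alpha,\ \kappa)$ annihilates $\mathsf{A}(\mu_{2})$, so a solution requires
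\[
\chi_{p}(\sigma)\defeq\bigl(L(-\mu_{2})-\alpha\bigr)F_{Z}+\kappa F_{W}=0 .
\]
The function $\chi_{p}$ is also meromorphic near $[0,\sigma_{1}]$ and regular at $0$. It thus suffices to prove that $\chi_{p}(0)\ne0$.

At $\sigma=0$, we have $\gamma=1$, $\partial=\zeta\,d/d\zeta$, and $E=2\ln(1-X^{2}W^{2})-\ln(XY)$. The $W$-equation is $L(-\partial)W=0$, so $W=\zeta$ modulo $\zeta^{p}$, and $F_{W}=0$. The remaining equations give
\begin{equation}\label{eq:limit}
L(\partial)X=\frac1Y,\qquad
L(-\partial)Y=\frac1X+\frac{4\zeta^{2}X}{1-\zeta^{2}X^{2}},\qquad
F_{Z}=\Bigl[\frac{4\zeta X^{2}}{1-\zeta^{2}X^{2}}\Bigr]_{p},
\end{equation}
where $[\,\cdot\,]_{j}$ is the coefficient of $\zeta^{j}$. Since $L(-p)=2(1-p)\ne0$, we must show that $F_{Z}\ne0$.

Write $X=1+\sum_{j}X_{j}\zeta^{j}$ and $Y=1+\sum_{j}Y_{j}\zeta^{j}$, where $X_{1}=Y_{1}=0$. For $2\le j\le p-1$, the equations~\eqref{eq:limit} read
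\begin{equation}\label{eq:XYj}
L(j)X_{j}+Y_{j}=\Bigl[\frac{(Y-1)^{2}}{Y}\Bigr]_{j},\qquad
L(-j)Y_{j}+X_{j}=\Bigl[\frac{(X-1)^{2}}{X}+\frac{4\zeta^{2}X}{1-\zeta^{2}X^{2}}\Bigr]_{j}.
\end{equation}
Both right-hand sides are polynomials with integer coefficients in the $X_{i},Y_{i}$ with $i<j$, and the first has no constant term. Let $\Z_{(p)}$ be the ring of rational numbers whose denominators are prime to $p$. For $2\le j\le p-1$,
\[
\frac{1}{L(j)}=\frac{p}{(1+j)(p-j)}\in\Z_{(p)},\qquad
\frac{1}{L(-j)}=\frac{p}{(1-j)(p+j)}\in p\,\Z_{(p)} .
\]
Suppose that $X_{i},Y_{i}\in p\Z_{(p)}$ for all $i<j$. Divide the two equations in~\eqref{eq:XYj} by $L(j)$ and $L(-j)$, respectively. Both right-hand sides then lie in $p\Z_{(p)}$. The coefficient matrix has entries in $\Z_{(p)}$, and its determinant is $1-1/(L(j)L(-j))\equiv1\pmod p$. Hence $X_{j},Y_{j}\in p\Z_{(p)}$, and by induction this holds for all $j\le p-1$. These are the only coefficients that enter $F_{Z}$. Since $p$ is odd, we conclude that
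\[
F_{Z}\equiv\Bigl[\frac{4\zeta}{1-\zeta^{2}}\Bigr]_{p}=4\not\equiv0\pmod p .\qedhere
\]
\end{proof}

\subsection{Hamiltonian Normal Form at a Resonance}
Fix $0<\sigma_{0}<\sigma_{1}$ and let $\eps$ be small. Rotations act freely on the phase space. The quotient is seven-dimensional and is foliated by the six-dimensional symplectic level sets of $\ell$. The symmetric pairs form a curve of equilibria of the reduced system, along which $\ell=2\sigma(1-\eps\Omega)$ by~\eqref{eq:ell}. Since $d\ell/d\sigma=2+O(\eps)$ near $[\sigma_{0},\sigma_{1}]$, we may label the leaves by $\sigma$. Within its leaf, each equilibrium has the eigenvalues $\pm\rmi\omega_{j}$, $j=1,2,3$.

\begin{proposition}\label{prop:BNF}
Suppose that $\lambda(\sigma_{*})=p$ is prime and $\sigma_{*}\in(\sigma_{0},\sigma_{1})\setminus\Sigma_{p}$. Near the corresponding equilibrium there are real-analytic coordinates $(\sigma,b)\in\R\times\CC^{3}$ on the quotient in which the pairs are $\{b=0\}$, the Hamiltonian is $H(\sigma,0)+\sum_{j}\pm\omega_{j}|b_{j}|^{2}+O(|b|^{4})$, and
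\begin{equation}\label{eq:BNF}
\dot b_{1}=\rmi B_{1}b_{1}+O(|b|^{p}),\qquad
\dot b_{2}=\rmi B_{2}b_{2}+\nu(\sigma)\,b_{1}^{p}+O(|b|^{p+1}).
\end{equation}
Here the $B_{j}=\omega_{j}(\sigma)+O(|b|^{2})$ are real, and $\nu(\sigma_{*})\ne0$.
\end{proposition}
\begin{proof}
The eigenvalues are simple by Proposition~\ref{prop:prime}(i). We can thus choose coordinates on the leaves, analytic in $\sigma$, in which the equations are $\dot b_{j}=\pm\rmi\,\partial H/\partial\bar b_{j}$ with linear part $\dot b_{j}=\rmi\omega_{j}b_{j}$. Finitely many Lie transforms, analytic in $\sigma$, remove all monomials of degree at most $p+1$ that are nonresonant at $\sigma_{*}$; see~\cite{AKN}. By Proposition~\ref{prop:prime}(i), what remains is a real polynomial in $|b_{1}|^{2},|b_{2}|^{2},|b_{3}|^{2}$, together with a multiple of $b_{1}^{p}\bar b_{2}$ and its conjugate. This gives~\eqref{eq:BNF}.

Suppose that $\nu(\sigma_{*})=0$. Complexify the leaf $\sigma=\sigma_{*}$, so that the $\bar b_{j}$ become independent variables. The curve with $b_{1}=\zeta=e^{\rmi\omega_{1}t}$ and the other five variables equal to zero solves the reduced equations modulo $\zeta^{p+1}$. In a local analytic trivialization, the rotation angle obeys $\dot\varphi=\Omega+G(b,\bar b)$, where $G$ is analytic and $G(0)=0$. Along the curve, $G=\sum_{j\ge1}G_{j}\zeta^{j}$, so we may take
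\[
\varphi=\Omega t+\sum_{j\ge1}\frac{G_{j}}{\rmi j\omega_{1}}\,\zeta^{j}.
\]
In the rotating frame we obtain a power series in $\zeta$, with nonzero linear term, that solves~\eqref{eq:rot} modulo $\zeta^{p+1}$. This contradicts Proposition~\ref{prop:prime}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonexistence}}
\subsubsection*{Choice of the resonance}
The function $\sigma/(\gamma\sqrt\Delta)$ is analytic and nonconstant. Choose $[\sigma_{0},\sigma_{1}]\subset(0,\sigma_{\rm c})$ so that its derivative has no zero there and the corresponding pairs lie in $\cU$. By~\eqref{eq:ratio}, for small $\eps$ the ratio $\lambda$ is strictly monotone on $(\sigma_{0},\sigma_{1})$, and its range contains $[a_{1}/\eps,a_{2}/\eps]$ for fixed $0<a_{1}<a_{2}$. By the prime number theorem, this interval contains a prime $p$ when $\eps$ is small. Define $\sigma_{*}$ by $\lambda(\sigma_{*})=p$.

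Let $\cE$ be the set of values of $\eps$ that~\eqref{eq:Omega} assigns to the points $(\sigma,\eta_{p}(\sigma))$ with $p$ a large prime and $\sigma\in\Sigma_{p}\cap[\sigma_{0},\sigma_{1}]$. Each prime contributes finitely many values, all $O(1/p)$, so $\cE$ can accumulate only at $0$. For small $\eps\notin\cE$, Proposition~\ref{prop:BNF} applies at $\sigma_{*}$.

Suppose now that $V$ is as in the theorem and has an invariant graph. Let $\cM$ be the quotient of the graph by rotations. It is a three-dimensional $C^{1}$ manifold to which the reduced vector field is tangent.

\subsubsection*{The manifold contains the rotating pairs}
Since $\cF(V)=0$, we have $V=V_{0}+O(\eps)$ uniformly on $\cU$. On the graph, $\ell=\cI+O(\eps)$ in the $C^{1}$ norm. Near the symmetric pairs, use coordinates $(\cI,\xi)\in\R\times\R^{2}$ on the quotient of $\cU$, with $\xi=0$ on the pairs. The $\xi$-component of $V_{0}$ is $\mathsf{C}(\cI)\xi+O(|\xi|^{2})$. By~\eqref{eq:dets} with $\eta=0$, the matrix $\mathsf{C}$ has the eigenvalues $\pm\rmi\gamma\sqrt\Delta/(2\sigma)$ and is invertible. In particular, the pairs are the only massless relative equilibria nearby.

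Fix $\sigma\in[\sigma_{0},\sigma_{1}]$. In these coordinates, the part of $\cM$ in the leaf $\sigma$ is a $C^{1}$ graph $\cI=2\sigma+O(\eps)$ over a fixed small $\xi$-disk, and $V$ is tangent to it. On this surface the $\xi$-component of $V$ is $\mathsf{C}(2\sigma)\xi+O(|\xi|^{2})+O(\eps)$. By Brouwer's fixed point theorem it vanishes at some $\xi=O(\eps)$, and by tangency the $\cI$-component vanishes there too.

This zero is a rigidly rotating solution of~\eqref{eq:massive} with bounded angular velocity $\tilde\Omega$. By~\eqref{eq:complex}, its configuration is also a massless relative equilibrium, with angular velocity $\tilde\Omega-h\tilde\Omega^{2}$. So it is a symmetric pair, and $\tilde\Omega$ is the root selected in~\eqref{eq:Omega}. Its value of $\ell$ identifies it as the pair $\sigma$.

The tangent plane of the surface at this equilibrium is invariant under the linearized reduced flow. The eigenvalues on it are eigenvalues of the derivative of the reduced field $V$, so they are bounded in terms of $K$. Since $\omega_{2},\omega_{3}\to\infty$, for small $\eps$ it is the eigenplane of $\pm\rmi\omega_{1}$. From now on $\eps$ is fixed. We have shown that, near $(\sigma_{*},0)$, the manifold $\cM$ is a $C^{1}$ graph
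\begin{equation}\label{eq:graphM}
(b_{2},b_{3})=\psi(\sigma,b_{1}),\qquad\psi(\sigma,0)=0,\qquad D_{b_{1}}\psi(\sigma,0)=0.
\end{equation}

\subsubsection*{A resonant orbit cannot close}
All estimates below are uniform for $\sigma$ near $\sigma_{*}$. Write $b_{1}=|b_{1}|e^{\rmi\theta}$. By~\eqref{eq:graphM} and Proposition~\ref{prop:BNF}, on $\cM$ we have
\[
\dot\theta=\omega_{1}+O(|b_{1}|^{2}),\qquad
\frac{\partial(H|_{\cM})}{\partial|b_{1}|}=\pm2\omega_{1}|b_{1}|\,(1+o(1)).
\]
Hence, for fixed $\sigma$, each small level curve of $H|_{\cM}$ meets each ray once and is a periodic orbit. On the orbit through $b_{1}=\varrho>0$, we have $|b_{1}|=\varrho(1+o(1))$ as $\varrho\to0$. Its period $T(\sigma,\varrho)$ is continuous and tends to $2\pi/\omega_{1}$.

By~\eqref{eq:BNF}, the $T$-periodic function $y\defeq b_{2}e^{-\rmi p\theta}$ satisfies
\begin{equation}\label{eq:y}
\dot y=\rmi\phi\,y+\nu(\sigma)|b_{1}|^{p}+O(\varrho^{p+1}),\qquad
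\phi\defeq B_{2}-p\dot\theta=\omega_{2}-p\omega_{1}+O(\varrho^{2}),
\end{equation}
where $\phi$ is real. The integral $\int_{0}^{T}\phi\,dt$ is continuous in $\sigma$. As $\varrho\to0$, it converges uniformly to $2\pi(\lambda(\sigma)-p)$, which changes sign at $\sigma_{*}$. For each small $\varrho$ it therefore vanishes at some $\sigma_{\varrho}$, with $\sigma_{\varrho}\to\sigma_{*}$. Along these orbits $\phi\to0$ uniformly. Multiplying~\eqref{eq:y} by $\exp(-\rmi\int_{0}^{t}\phi)$ and integrating over one period gives
\[
0=y(T)-y(0)=\varrho^{p}\Bigl(\frac{2\pi\,\nu(\sigma_{*})}{\omega_{1}(\sigma_{*})}+o(1)\Bigr).
\]
This contradicts $\nu(\sigma_{*})\ne0$ and proves Theorem~\ref{thm:nonexistence}.\qed

\section{Conclusions and Outlook}
\subsection{Conclusions}
We have established the following for massive point vortices in a disk:
\begin{enumerate}[(i)]
\item Away from collisions, $\cK$ and its corrections $\cS_{n}$ are stable for exponentially long times. For confined data, including every two-vortex configuration, collisions are excluded over the same times.
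\item For two vortices on a regular torus, the Kirchhoff equations are valid for times $o(\eps^{-1})$, and the Hamiltonian $E-\frac{\eps}{8}|\nabla E|^{2}$ is valid for times $o(\eps^{-2})$.
\item For every $N\ge2$, the slow manifold expansion diverges factorially, and the defect of its best truncation lies between $e^{-C/\eps}$ and $e^{-c/\eps}$.
\item Two co-rotating vortices have no rotationally symmetric $C^{1}$ invariant slow manifold for small $\eps$, except possibly along a sequence of masses.
\end{enumerate}
Physically, a suitable choice of initial velocities keeps the inertial gyration exponentially small for an exponentially long time. For a co-rotating pair, however, the wall couples the slow motion resonantly to the gyration, so the two cannot be separated exactly.

\subsection{Outlook}
Several questions remain open. We do not know whether the exceptional set $\cE$ or the symmetry assumption in Theorem~\ref{thm:nonexistence} can be removed. For the dipole and for $N\ge3$, we have proved divergence but not nonexistence. The method of Section~\ref{sec:nonexistence} would need a family of elliptic relative equilibria whose resonance curves can be followed to a tractable limit. We have also not shown that any solution leaves the neighborhood of $\cK$ after the time $e^{c/\eps}$, or that the motion is chaotic. Finally, unequal core masses produce several fast phases, and the averaging would then have to handle the small divisors discussed in~\cite{ORG}.

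\appendix
\section*{Appendix: Proof of~\eqref{eq:growth}}
The recursion~\eqref{eq:uv} gives
\[
\begin{array}{c|rrrrrr}
n&0&1&2&3&4&5\\\hline
u_{n}&1&-3&18&-195&2862&-55566\\
v_{n}&3&3&6&99&810&21582
\end{array}
\]
We prove by induction that
\begin{equation}\label{eq:ratios}
3nM_{n}\le M_{n+1}\le6nM_{n}\qquad(n\ge1).
\end{equation}
This implies $M_{n}\ge3^{n}(n-1)!\ge n!$ for $n\ge1$. The table verifies~\eqref{eq:ratios} for $n\le4$, so let $n\ge5$ and assume it for all smaller indices.

Separating the terms with $k\in\{0,1,n-1,n\}$ in~\eqref{eq:uv}, we find
\[
u_{n+1}=-(4n+3)u_{n}-v_{n}+6v_{n-1}+e_{n},\qquad
v_{n+1}=(4n+1)v_{n}+3u_{n}+6u_{n-1}+\tilde e_{n},
\]
where $|e_{n}|,|\tilde e_{n}|\le\sum_{k=2}^{n-2}(2k+1)M_{k}M_{n-k}$. For $2\le k\le n/2$, the induction hypothesis gives $M_{k}\le3\cdot6^{k-1}(k-1)!$ and $M_{n}\ge3^{k}(n-1)\cdots(n-k)\,M_{n-k}$. Hence
\[
\frac{M_{k}M_{n-k}}{M_{n}}\le\frac{2}{(n-1)(n-k)}\prod_{i=2}^{k-1}\frac{2i}{n-k-1+i}\le\frac{4}{n(n-1)},
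\]
because each factor of the product is at most one. By symmetry, the final bound holds for all $2\le k\le n-2$. Since $\sum_{k=2}^{n-2}(2k+1)=(n+1)(n-3)$ and $6M_{n-1}\le2M_{n}/(n-1)$, we obtain
\[
6M_{n-1}+\max(|e_{n}|,|\tilde e_{n}|)\le\frac{4n^{2}-6n-12}{n(n-1)}\,M_{n}\le(n-2)M_{n}.
\]
The last step holds because the fraction equals $2.9$ for $n=5$ and is always less than $4$. The larger of $|(4n+3)u_{n}+v_{n}|$ and $|(4n+1)v_{n}+3u_{n}|$ lies between $(4n-2)M_{n}$ and $(4n+4)M_{n}$. Therefore $3nM_{n}\le M_{n+1}\le(5n+2)M_{n}\le6nM_{n}$, which completes the induction.

\end{document}
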